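\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\OO{\mathcal O}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\E{\mathcal E}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\def\J{\mathcal J}
\def\Pic{\mathrm{Pic}^0}
\def\Alb{\mathrm{Alb}}
\def\hB{\widehat B}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{the non-standard case for the bicanonical map of irregular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a variety of general type and maximal Albanese dimension with $q(X)>\dim X$. We prove that the bicanonical map of $X$ is birational, unless $X$ is fibred by varieties with non-birational bicanonical map or is birational to a theta divisor. This was known for surfaces (Catanese-Ciliberto-Mendes Lopes) and for primitive varieties (Barja-Lahoz-Naranjo-Pareschi). We also determine the bicanonical map of every subvariety of general type of an abelian variety.
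\end{abstract}

\maketitle
\setlength{\parskip}{.1 in}

\section{introduction}

Let $X$ be a smooth complex projective variety of general type and maximal Albanese dimension, and let $\varphi_X$ be its bicanonical map. We study the problem of deciding when $\varphi_X$ is birational. Three facts frame it.

\noindent (a) \emph{The tricanonical map of $X$ is birational} (Jiang-Lahoz-Tirabassi \cite{jlt1}), \emph{and $\varphi_X$ is generically finite} (Chen-Jiang \cite{cj}).

\noindent (b) \emph{Suppose that there is a rational fibration $X\dashrightarrow S$, with $0<\dim S<\dim X$, whose general fibre has non-birational bicanonical map. Then $\varphi_X$ is not birational.}\\
This is clear by restriction to the fibre. One says that $X$ presents the \emph{standard case}. For surfaces it means that there is a pencil of curves of genus $2$.

\noindent (c) \emph{The bicanonical map of a theta divisor has degree two.}\\
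By \emph{theta divisor} we always mean the theta divisor $\Theta$ of an indecomposable principally polarized abelian variety of dimension $\ge2$. It is normal with rational singularities (\cite{el}), so its bicanonical map is the restriction of the Kummer map.

The problem is to find all the varieties with non-birational bicanonical map which do not present the standard case. We solve it when the Albanese map is not surjective.

\begin{theoremalpha}\label{A}
Let $X$ be a smooth projective variety of general type and maximal Albanese dimension, with $q(X)>\dim X$. Then $\varphi_X$ is not birational if and only if $X$ presents the standard case or is birational to a theta divisor.
\end{theoremalpha}

For surfaces this is due to Catanese, Ciliberto and Mendes Lopes \cite{ccm}. In higher dimension Barja, Lahoz, Naranjo and Pareschi \cite{blnp} proved it for \emph{primitive} varieties, namely those whose cohomological support loci $V^i(\omega_X)$ are finite for all $i>0$. Without this hypothesis Lahoz \cite{lahoz} found a necessary condition: if $\varphi_X$ is not birational, the Albanese image is fibred by subvarieties of codimension at most one in translates of an abelian subvariety. To my knowledge the classification in the non-primitive case was open.

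For subvarieties of abelian varieties the standard case can be described as well.

\begin{theoremalpha}\label{B}
Let $X$ be a smooth projective variety of general type which is birational to a subvariety of an abelian variety. Then $X$ is birational to a product
\[\Theta_1\times\dots\times\Theta_r\times X_0,\qquad r\ge0,\]
where the $\Theta_i$ are theta divisors and $X_0$ is a point or has birational bicanonical map. In particular $\deg\varphi_X=2^r$.
\end{theoremalpha}

When $q(X)=\dim X$ the method gives a weaker conclusion.

\begin{theoremalpha}\label{C}
Let $X$ be of general type and maximal Albanese dimension, and assume that it does not present the standard case. If $\varphi_X$ is composed with a birational involution, for instance if $\deg\varphi_X=2$, then this involution acts as $-1$ on $H^0(\Omega^1_X)$, and $\chi(\omega_X)\le1$.
\end{theoremalpha}

Two questions are not answered here.

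\noindent (a) Which varieties with $q(X)=\dim X$ present the non-standard case? Double covers of simple principally polarized abelian varieties branched along a smooth member of $|2\Theta|$ are natural candidates, but we obtain no list.\\
(b) Does Theorem \ref{A} hold without the hypothesis of maximal Albanese dimension?

As in \cite{blnp}, we start from the moving base divisor of the systems $|K_X+\alpha|$, $\alpha\in\Pic X$. The difficulty comes from the positive-dimensional components of the loci $V^i(\omega_X)$. The Chen-Jiang and Koll\'ar decompositions reduce the problem to a subvariety of general type of an abelian variety. They also show that such components give fibrations by divisors in abelian subvarieties. The main new step is Lemma \ref{split}, which forces these fibrations to be products: a variation of the fibres would produce a bicanonical form with the wrong sign under the bicanonical involution.

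Sections 2 and 3 contain background material. The base divisor is studied in \S4 and the involution is constructed in \S5. The splitting argument is in \S6, and the three theorems are proved in \S7.

\section{Background material: generic vanishing}

Let $B$ be an abelian variety, $\hB$ its dual and $\cP$ the Poincar\'e bundle. We write $P_\alpha$ and $P_b$ for the line bundles on $B$ and $\hB$ given by $\alpha\in\hB$ and $b\in B$. Given a morphism $X\to B$ and a divisor $N$ on $X$, we write $N+\alpha$ for its twist by the pullback of $P_\alpha$. For a coherent sheaf $\F$ on $B$ let
\[V^i(\F)=\{\alpha\in\hB\mid H^i(\F\otimes P_\alpha)\ne0\}.\]
The sheaf is \emph{GV} if $\mathrm{codim}\,V^i(\F)\ge i$ for all $i>0$, and \emph{M-regular} if these inequalities are strict. With $\Phi$ the Fourier-Mukai functor, we set $\widehat\F=\mathbf R\mathcal Hom(\Phi\F,\OO_{\hB})$. This defines an anti-equivalence of derived categories, and $\widehat{\OO_B}$ is the skyscraper sheaf $k(0)$.

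\begin{theorem}[\cite{pp1}, \cite{pp3}]\label{Mreg}
Let $\F\ne0$ be M-regular. Then $\widehat\F$ is a torsion-free sheaf of rank $\chi(\F)>0$, and
\begin{equation}\label{tor}
\mathrm{Tor}_i(\widehat\F,k(\alpha))=H^i(\F\otimes P_\alpha)^*.
\end{equation}
Moreover $\F$ is continuously globally generated: for every non-empty open set $U\subset\hB$ the map $\bigoplus_{\alpha\in U}H^0(\F\otimes P_\alpha)\otimes P_\alpha^{-1}\to\F$ is surjective.
\end{theorem}

\begin{theorem}\label{package}
Let $g:X\to B$ be a morphism from a smooth projective variety and let $\eta$ be a torsion point of $\Pic X$.

\noindent (a) \emph{(Koll\'ar \cite{kollar})} The complex $\mathbf Rg_*(\omega_X\otimes P_\eta)$ is the sum of its shifted cohomology sheaves. These are torsion-free on $g(X)$, and vanish in degree $>\dim X-\dim g(X)$. For a fibration $f:X\to Y$ of smooth projective varieties, of relative dimension $k$, one has $R^kf_*\omega_X=\omega_Y$.

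\noindent (b) \emph{(Chen-Jiang decomposition \cite{hacon}, \cite{cj}, \cite{pps})} Each $R^ig_*(\omega_X\otimes P_\eta)$ is a direct sum of torsion twists of pullbacks of M-regular sheaves under quotients of $B$ with connected kernel. In particular it is GV.

\noindent (c) \emph{(\cite{gl}, \cite{simpson})} The components of $\{\alpha\in\hB\mid h^i(K_X+\alpha)>0\}$ are torsion translates of abelian subvarieties. In an analytic neighbourhood of any $\alpha$, with linear coordinates centred at $\alpha$, the complex $\Phi\mathbf Rg_*\omega_X$ is isomorphic to a complex $H^\bullet(X,K_X+\alpha)\otimes\OO$ whose differentials are matrices of linear forms.
\end{theorem}

\begin{remark}\label{conseq}
We will use two consequences.

\noindent (a) A subvariety of $B$ is of general type if and only if its stabilizer is finite (\cite{ueno}). In this case its Gauss map is generically finite. If $g(X)$ is of general type then $g_*\omega_X$ is M-regular, because each non-zero Chen-Jiang summand has support $g(X)$.

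\noindent (b) Let $p:B\to\bar B$ be a quotient with connected kernel and let $W$ be a torsion translate of $p^*\Pic\bar B$. By the Koll\'ar decomposition and generic vanishing, for general $\eta\in W$
\[h^i(K_X+\eta)=h^0\bigl(R^i(pg)_*(\omega_X\otimes P_\eta)\bigr)=\chi\bigl(R^i(pg)_*(\omega_X\otimes P_\eta)\bigr).\]
See \cite{pareschi} for this description of the components of the support loci.
\end{remark}

\begin{lemma}\label{iitaka}
With $g,p,W$ as above, let $N$ be an effective divisor on $X$ such that $N+\eta$ is effective for all $\eta\in W$. Then $pg$ contracts the general fibres of the Iitaka fibration of $N$.
\end{lemma}

\begin{proof}
For some $k>0$, the class $kN+\beta$ is effective for all $\beta\in\Pic\bar B$. Choose members $D_\beta$ for the torsion points $\beta$. A very general fibre $F$ of the Iitaka fibration lies in no $D_\beta$, and $h^0(F,2kN)=1$. So $(D_\beta+D_{-\beta})_{|F}$ is independent of $\beta$, and $D_{\beta|F}$ takes finitely many values. Hence $\Pic\bar B\to\Pic F$ is zero.
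\end{proof}

\section{Background material: bicanonical forms and fibrations}

From now on $X$ is a smooth projective variety of general type and maximal Albanese dimension, and $n=\dim X$. A \emph{bicanonical involution} is a birational involution $\tau\ne\mathrm{id}$ with $\varphi_X\circ\tau=\varphi_X$. It acts on $H^0(2K_X)$ by a scalar. The scalar is $1$, as one sees on the square of an eigenvector in $H^0(K_X)\ne0$.

\begin{lemma}\label{transfer}
Let $\tau$ be a bicanonical involution and $h:X\to B$ a morphism to an abelian variety with $h\circ\tau=h$. Then $\tau$ induces a bicanonical involution on each component of a general fibre of $h$. In particular, if $h$ is not constant then $X$ presents the standard case.
\end{lemma}

\begin{proof}
The morphism $h$ factors through the canonical model of $X$ (\cite{bchm}). Kawamata-Viehweg vanishing on that model gives $V^i(h_*\omega_X^2)=\emptyset$ for $i>0$. So every non-zero direct summand of $h_*\omega_X^2$ has a non-zero section. Therefore the anti-invariant summand is zero, and $\tau$ acts trivially on the bicanonical forms of a general fibre. Every component of the fibre has a non-zero bicanonical form, so it is preserved. The action on it is non-trivial since $\tau\ne\mathrm{id}$.
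\end{proof}

\begin{lemma}\label{generation}
Let $g:X\to B$ be a morphism whose image $V$ is of general type. Assume that it lifts to a morphism $\tilde g:X\to\widetilde V$ to a desingularization. Let $X_v$ be a general fibre and $U\subset\hB$ a non-empty open set. Then the restrictions of the spaces
\[H^0(X,2K_X-\tilde g^*K_{\widetilde V}+\alpha),\qquad\alpha\in U,\]
span $H^0(X_v,2K_{X_v})$. Consequently $H^0(X,2K_X)\to H^0(X_v,2K_{X_v})$ is surjective.
\end{lemma}

\begin{proof}
After blowing up $X$, factor $\tilde g$ as $X\overset f\to Y\to\widetilde V$, with $Y$ smooth and generically finite over $\widetilde V$, and $f$ a fibration with general fibre $F$. We claim that for some $m$ there is $s\in H^0(X,mK_{X/Y})$ such that
\begin{equation}\label{integrable}
\int_F|t|^2/|s|^{2/m}<\infty\qquad\text{for all }t\in H^0(F,2K_F).
\end{equation}
We may assume $\dim F>0$. By the definition of variation there are an alteration $Y'\to Y$, a surjection $Y'\to T$ and a fibration $h:X_T\to T$ of maximal variation, such that the pullbacks of $X$ and $X_T$ to $Y'$ are birational over $Y'$. By \cite{ak} we may assume that $h$ is weakly semistable, and that $X_T\times_TY'$ has rational Gorenstein singularities.

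By Koll\'ar \cite{kollar3} and Viehweg (\cite{viehweg}, II, Theorem 3.5), the sheaf $h_*\omega^2_{X_T/T}$ is big. In particular some reflexive symmetric power of it, say the $l$-th, is generically generated by global sections. (This is obvious if $T$ is a point.) So there is a section $s_T$ of $\omega^{2l}_{X_T/T}$ which restricts on a general fibre to a general element of the image of $S^lH^0(2K_F)$. It satisfies (\ref{integrable}) with $m=2l$, as one sees on a log resolution of $|2K_F|$.

Pull $s_T$ back over $Y'$ and let $s$ be its norm down to $X$. By H\"older's inequality $s$ satisfies (\ref{integrable}). By the base change lemma for relative canonical sheaves (\cite{viehweg}, I, \S3), $s$ is regular along every prime divisor $E\subset X$ with $\mathrm{codim}\,f(E)\le1$. For any other $E$, apply the same argument over a smooth birational model $Y_1\to Y$ on which the image of $E$ is a divisor, and use $K_{Y_1/Y}\ge0$. This proves the claim.

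Let $\J$ be the multiplier ideal of $\frac1m\mathrm{div}(s)$. The sheaf $\OO_X(K_X+K_{X/Y})\otimes\J$ is a direct summand of the direct image of the canonical bundle of a desingularized cyclic cover (\cite{ev}). By Remark \ref{conseq}(a), its direct image $\G$ on $B$ is M-regular. By (\ref{integrable}), the fibre of $\G$ at $v$ is $H^0(X_v,2K_{X_v})$. Since $K_{Y/\widetilde V}\ge0$, the first assertion follows from the continuous global generation of $\G$.

For the second, note that $\chi(\omega_{\widetilde V})>0$, and multiply by sections of $K_{\widetilde V}-\alpha$ which do not vanish at $v$.
\end{proof}

\section{the moving base divisor}

In this section $a:X\to B$ is generically finite onto its image and $\chi:=\chi(\omega_X)>0$. Thus $h^0(K_X+\alpha)=\chi$ for general $\alpha\in\hB$. For a divisor $\D$ on $X\times\hB$ we write $\D_\alpha\subset X$ and $\D^x\subset\hB$ for its slices. We denote by $\iota$ the multiplication by $-1$ on $\hB$.

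\subsection{Bicanonical correspondences}
Let $\mathcal K=pr_1^*\omega_X\otimes(a\times1)^*\cP$ and $\mathcal R=pr_{2*}\mathcal K$. Consider the divisorial part of the base scheme of $pr_2^*\mathcal R\to\mathcal K$. It has no component of the form $X\times E$, since otherwise all local sections of $\mathcal R$ would be divisible by an equation of $E$. Discard its components of the form $E\times\hB$. The rest is the \emph{moving base divisor} $\D$. Its components dominate both factors. For general $x$, the slice $\D^x$ is the divisor of zeros of the evaluation map $e_x:\mathcal R\to P_{a(x)}$.

A \emph{bicanonical correspondence} is an irreducible subvariety $\Gamma\subset X\times X$, different from the diagonal and dominating both factors, whose general point $(x,y)$ satisfies $\varphi_X(x)=\varphi_X(y)$. One exists if and only if $\varphi_X$ is not birational.

\begin{lemma}\label{relation}
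Let $(x,y)$ be a general point of a bicanonical correspondence. Then $e_y=\phi\, e_x$ for a non-zero rational section $\phi$ of $P_{a(y)-a(x)}$, and
\[\D^y-\D^x=\mathrm{div}(\phi),\qquad \D^x+\iota\D^x=\D^y+\iota\D^y.\]
\end{lemma}

\begin{proof}
Products of sections of $K_X+\alpha$ and $K_X-\alpha$ are bicanonical. Hence $e_y\otimes\iota^*e_y$ is a non-zero constant multiple of $e_x\otimes\iota^*e_x$. This gives $e_y=\phi\,e_x$, with $\phi\cdot\iota^*\phi$ constant.
\end{proof}

The following condition will be central.

\noindent $(*)$ \emph{There are a line bundle $M$ on $X$ and an effective divisor $\E$ on $X\times\hB$, all of whose components dominate $\hB$, such that $|K_X+\alpha|=\E_\alpha+|M|$ for general $\alpha$.}

\begin{lemma}\label{star}
If there is a bicanonical involution $\tau$ such that $a+a\circ\tau$ is constant, then $(*)$ holds with $\E=\D$.
\end{lemma}

\begin{proof}
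By the see-saw principle, $\OO(\D)=(\lambda\times1)^*\cP$ up to pullbacks from the factors, for some morphism $\lambda:X\to B$. Since $\tau$ exchanges $K_X+\alpha$ and $K_X-\alpha$, we have $\D^{\tau x}=\iota\D^x$. So, up to a constant, the class of $\D^{\tau x}-\D^x$ is $-2\lambda(x)$. By Lemma \ref{relation} it is also $-2a(x)$ up to a constant. Hence $\lambda-a$ is constant, and the class of $K_X+\alpha-\D_\alpha$ does not depend on $\alpha$.
\end{proof}

\subsection{Support loci under condition $(*)$}
Fibrations by divisors were obtained from the Fourier-Mukai transform in \cite{hp} and \cite{jlt2}, for $\chi=1$. The reading of Theorem \ref{package}(c) as a linear resolution comes from \cite{lp}.

\begin{proposition}\label{local}
Assume that $n>0$, that $a$ is birational onto its image, and that $(*)$ holds. Set $\F=a_*\omega_X$ and $Z=\{\alpha\mid X\times\{\alpha\}\subset\E\}$. Then $Z=V^1(\F)\ne\emptyset$.

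Let $W$ be a component of $Z$, of codimension $c$. Let $p:B\to\bar B$ be the corresponding quotient and $C$ its kernel. Let $f:X\to Y$ be a smooth model of the Stein factorization of $pa$, and let $\cL$ be the saturation of $f^*\omega_Y$ in $\Omega_X^{\dim Y}$. Then $c\ge2$ and:

\noindent (a) the general fibre of $f$ is birational to a divisor of general type in a translate of $C$;

\noindent (b) for all $\eta\in W$, the bundle $P_\eta$ is trivial on the general fibre of $f$, and $h^0(\cL\otimes P_\eta)>0$;

\noindent (c) near a general $\eta\in W$ we have $\widehat\F\cong\mathcal I_W^{\oplus\chi}$, so that $h^0(K_X+\eta)=c\chi$ and $h^{c-1}(K_X+\eta)=\chi$;

\noindent (d) for general $x$, the divisor $\E^x$ has multiplicity one along $W$.
\end{proposition}

\begin{proof}
The sheaf $\F$ is M-regular by Remark \ref{conseq}(a). By see-saw, $\mathcal K=\OO(\E)\otimes(M\boxtimes L^{-1})$ for a line bundle $L$ on $\hB$. This gives a map $L^{-1}\otimes H^0(M)\to\Phi\F$. Its dual
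\begin{equation}\label{hull}
\widehat\F\longrightarrow L\otimes H^0(M)^*
\end{equation}
is generically an isomorphism, hence injective.

The fibre $H^0(K_X+\alpha)^*$ of $\widehat\F$ is spanned by evaluations at points. So the image of (\ref{hull}) is locally generated by the elements
\begin{equation}\label{generators}
\theta_x\cdot\mathrm{ev}_x,
\end{equation}
where $x$ runs over any dense subset of $X$, $\theta_x$ is an equation of $\E^x$, and $\mathrm{ev}_x\in H^0(M)^*$ is the evaluation at $x$. It follows that the cokernel of (\ref{hull}) has support $Z$.

The components of $\E$ dominate $\hB$, so $Z$ has codimension $\ge2$. Thus (\ref{hull}) is the inclusion in the double dual, and $Z$ is the locus where $\widehat\F$ is not locally free. By (\ref{tor}) this locus is $V^1(\F)$. It contains $0$ because $H^n(K_X)\ne0$.

Let $\eta$ be a general torsion point of $W$, and let $\delta\ge1$ be the multiplicity of a general $\E^x$ along $W$. The numbers $h^i(K_X+\alpha)$ are constant on $W$ near $\eta$. So the linear complex of Theorem \ref{package}(c) involves only the $c$ coordinates defining $W$. Hence, near $\eta$, the sheaf $\widehat\F$ is induced by a graded module $Q$ over a polynomial ring in $c$ variables, generated in degree $0$ and with a linear resolution.

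The module $Q^{**}$ is free and $Q^{**}/Q=H^1_{\mathfrak m}(Q)$ has finite length. Since $Q$ is $0$-regular, this quotient vanishes in degrees $\ge0$. Therefore
\[Q=(Q^{**})_{\ge0}\cong\mathfrak m^{\delta_1}\oplus\dots\oplus\mathfrak m^{\delta_\chi},\]
and $\delta_i\ge\delta$ by (\ref{generators}). The first and last Betti numbers of $\mathfrak m^d$ are $\binom{d+c-1}{c-1}$ and $\binom{d+c-2}{c-1}$, with ratio $(d+c-1)/d$. By (\ref{tor}) we get $h^{c-1}(K_X+\eta)>0$ and
\begin{equation}\label{upper}
h^0(K_X+\eta)\le c\,h^{c-1}(K_X+\eta),
\end{equation}
with equality only if all the $\delta_i$ are equal to $1$.

We now prove the opposite inequality. By Remark \ref{conseq}(b), the sheaf $R^{c-1}(pa)_*(\omega_X\otimes P_\eta)$ has $h^{c-1}(K_X+\eta)>0$ independent sections. So the general fibre $F$ of $f$ has dimension at least $c-1$. It is of general type and maps birationally into a translate of $C$, which proves (a). It follows that $P_\eta$ is trivial on $F$.

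Apply the last assertion of Theorem \ref{package}(a) on the cyclic \'etale cover defined by $\eta$. It identifies the above sections with $P_\eta$-valued forms of top degree pulled back from the base. Hence
\[h^0(\cL\otimes P_\eta)\ge h^{c-1}(K_X+\eta).\]
This gives (b), by semicontinuity.

Choose a complement of $p^*H^0(\Omega^1_{\bar B})$ in $H^0(\Omega^1_B)$, and let $\Xi$ be its $(c-1)$-th exterior power. Then $\dim\Xi=c$, and on $F$ the forms in $\Xi$ define the Gauss map. In particular $\Xi\to H^0(K_F)$ is injective. Since $\cL\otimes P_\eta$ is trivial on $F$, the wedge product
\[\Xi\otimes H^0(\cL\otimes P_\eta)\longrightarrow H^0(K_X+\eta)\]
is injective. So equality holds in (\ref{upper}), which proves (c) and (d).
\end{proof}

\subsection{Decomposition of the Albanese variety}
The next argument, which produces idempotents from base divisors, goes back to \cite{blnp}.

\begin{lemma}\label{idempotent}
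Assume that $a$ is the Albanese map. Then $\D$ is reduced. If $\D_1,\dots,\D_r$ are its components, there is a decomposition
\[B=B_0\times B_1\times\dots\times B_r,\qquad a=(a_0,\dots,a_r),\]
such that $\D_j$ is the pullback of a divisor on $X\times\hB_j$ whose class is $(a_j\times1)^*\cP$, up to pullbacks from the factors.
\end{lemma}

\begin{proof}
There are endomorphisms $u_j$ of $\hB=\Pic X$ such that $\D_{j,\beta}-\D_{j,\alpha}$ has class $u_j(\beta-\alpha)$. Fix $j$ and put $\mu(\alpha,\beta)=\alpha+u_j(\beta-\alpha)$. For general $(\alpha,\beta)$ we have
\[|K_X+\alpha|-\D_{j,\alpha}+\D_{j,\beta}\ \subset\ |K_X+\mu(\alpha,\beta)|.\]
Both sides have dimension $\chi-1$, so they are equal. Comparing fixed parts we get, on $X\times\hB\times\hB$,
\[\mu^*\D=q_1^*(\D-\D_j)+q_2^*\D_j,\]
where $q_1,q_2$ are the two projections to $X\times\hB$.

The diagonal is a section of $\mu$, so $\mu$ pulls prime divisors back to prime divisors. Hence $q_2^*\D_j=\mu^*\D_i$ for some $i$. Restriction to the diagonal gives $i=j$. Thus $\D_j$ is invariant under translation by $\mathrm{Im}(1-u_j)$, and $\D-\D_j$ is invariant under translation by $\mathrm{Im}\,u_j$.

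As $\D_j$ is not invariant under all of $\hB$, it is not a component of $\D-\D_j$. The two invariance properties give $u_j^2=u_j$ and $u_iu_j=0$ for $i\ne j$. Take $\hB_j=\mathrm{Im}\,u_j$ and $\hB_0=\mathrm{Im}(1-\sum u_j)$.
\end{proof}

\section{the bicanonical involution}

\begin{proposition}\label{involution}
Assume that the Albanese map $a:X\to B$ is birational onto its image, and let $\Gamma$ be a bicanonical correspondence. Then there are a decomposition $B=B''\times B'$ and a point $t\in B''$ such that $\Gamma$ is the graph of the birational involution induced by $(b'',b')\mapsto(t-b'',b')$.
\end{proposition}

\begin{proof}
Here $a_*\omega_X$ is M-regular, so $\chi>0$. We keep the notation of Lemma \ref{idempotent}. Let $(x,y)\in\Gamma$ be very general. Lemma \ref{relation} gives $a_0(x)=a_0(y)$ and, for each $j$,
\begin{equation}\label{each}
\D_j^x+\iota\D_j^x=\D_j^y+\iota\D_j^y.
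\end{equation}
Let $J=\{j\mid\D_j^x\ne\D_j^y\}$ and $B''=\prod_{j\in J}B_j$. Let $a':X\to B'$ be the map to the product of the other factors. Then $a'(x)=a'(y)$, and $J\ne\emptyset$ because $a(x)\ne a(y)$.

It suffices to prove that \emph{$\D_j^x$ is irreducible for $j\in J$}. Indeed (\ref{each}) then gives $\D_j^y=\iota\D_j^x$. Taking classes, $a_j(x)+a_j(y)$ is constant on $\Gamma$.

\noindent\emph{(a) Restriction to a fibre.} Let $\alpha\in\widehat{B''}$ be a general torsion point. By the Koll\'ar decomposition,
\[V^i\bigl(a'_*(\omega_X\otimes P_\alpha)\bigr)\subset V^i(a_*\omega_X)\cap(\{\alpha\}\times\widehat{B'}).\]
So $a'_*(\omega_X\otimes P_\alpha)$ is M-regular. Let $X_z$ be the fibre of $a'$ containing $x$ and $y$. By continuous global generation, $H^0(X_z,K_{X_z}+\alpha)$ is spanned by restrictions of sections of $K_X+\alpha+\beta$, with $\beta\in\widehat{B'}$ general.

The section $\phi$ of Lemma \ref{relation} is pulled back from $\widehat{B''}$. Hence the evaluations at $x$ and $y$ are proportional and non-zero on $H^0(X_z,K_{X_z}+\alpha)$. So $x$ and $y$ lie on the same component $G$ of $X_z$, and $\dim G>0$.

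Let $\E$ be the restriction of $\sum_{j\in J}\D_j$ to $G\times\widehat{B''}$. Let $Y'$ be the base of the Stein factorization of $a'$. For $j\in J$ the slices of $\D_j$ are not constant along $G$, so $\D_j$ dominates $Y'\times\hB$. Hence all components of $\E$ dominate $\widehat{B''}$.

By the above, every section of $K_G+\alpha$ vanishes on $\E_\alpha$. This holds for a dense set of $\alpha$, hence for general $\alpha$. The class of $K_G+\alpha-\E_\alpha$ is constant by Lemma \ref{idempotent}. So $(*)$ holds for $G\to B''$, and Proposition \ref{local} applies.

\noindent\emph{(b) For $j\in J$, the set $Z_j=\{\alpha\in\widehat{B''}\mid G\times\{\alpha\}\subset\D_j\}$ is not empty.} Suppose it is empty. Near any given point, the factor of (\ref{generators}) coming from $\D_j$ is then a unit for a general point of $G$. So the image of (\ref{hull}) is, up to a line bundle, pulled back from $\widehat{B''}/\hB_j$. By (\ref{tor}), the numbers $h^i(K_G+\alpha)$ are invariant under translation by $\hB_j$. For $i=\dim G$ this says that $\hB_j\to\Pic G$ is zero. Then $|K_G+\alpha|$, and hence $\E_\alpha$, is unchanged under translation by $\hB_j$. This is impossible, since $\D_j^x$ is a non-zero divisor pulled back from $\hB_j$.

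\noindent\emph{(c) Conclusion.} We have $Z=\bigcup_{j\in J}Z_j$, and $Z_j$ is pulled back from $\hB_j$. So a component $W$ of $Z_j$ is a component of $Z$. It is a torsion translate of an abelian subvariety, and there are only countably many of these. Since $x$ is very general, $X\times W\subset\D_j$.

As $\D_j$ is irreducible, monodromy permutes the components of $\D_j^x$ transitively. Therefore all of them contain $W$. By Proposition \ref{local}(d) there is only one.
\end{proof}

\section{the splitting argument}

Let $\Sigma\subset H^0(K_X)$ be a non-zero subspace and $\gamma$ the map that it defines. On a model where $\gamma$ is a morphism, let $N$ be the fixed part of $|\Sigma|$, and let $f_N$ be the Iitaka fibration of $N$. Further blowing up does not change $f_N$ birationally.

\begin{lemma}\label{split}
Let $\tau$ be a bicanonical involution whose anti-invariant holomorphic one-forms generate $\Omega^1_X$ at a general point. Then every $\phi\in H^0(\Omega_X^{n-1})$ with $\tau^*\phi=(-1)^{n-1}\phi$ is a sum $\phi=\phi'+\psi$ of holomorphic forms such that
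\[\phi'\wedge\gamma^*\Omega^1=0,\qquad\psi\wedge f_N^*\Omega^1=0.\]
In particular, at a general point,
\begin{equation}\label{sum}
T_X=\ker d\gamma+\ker df_N.
\end{equation}
\end{lemma}

\begin{proof}
Some non-zero canonical form is a wedge product of anti-invariant one-forms. Multiplying by it, we see that $\tau$ acts on all of $H^0(K_X)$ as $(-1)^n$.

We may assume that $\tau$ is biregular, and that $\gamma$ and $f=f_N:X\to Y$ are morphisms, with $Y$ smooth. We may also assume that neither is constant, since otherwise there is nothing to prove. A general $\sigma\in\Sigma$ has divisor $T+N$, with $T$ smooth. Both $T$ and $N$ are $\tau$-invariant. Write $N\sim_{\mathbb Q}f^*H+E$, with $H$ an ample and $E$ an effective $\mathbb Q$-divisor. Let
\[\Lambda=\{\psi\in H^0(\Omega^{n-1}_X)\mid\psi\wedge f^*\Omega_Y^1=0\}.\]
This is a $\tau$-stable subspace.

Up to a constant factor, $\int_T\phi_1\wedge\overline{\phi_2}$ is a semipositive $\tau$-invariant hermitian form on $H^0(\Omega_X^{n-1})$, independent of $T$. So we can choose $\psi\in\Lambda$ such that $\phi'=\phi-\psi$ is orthogonal to $\Lambda$. After averaging, we may assume $\tau^*\phi'=(-1)^{n-1}\phi'$. We will show that $\kappa=\phi'_{|T}\in H^0(K_T)$ is zero.

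The coboundary of $\kappa$ in the residue sequence is a non-zero constant multiple of
\[o=\phi'\wedge[T]\in H^1(X,\omega_X).\]
This class is orthogonal to $\Lambda$ for the perfect pairing between $H^{n,1}$ and $\overline{H^{n-1,0}}$. On the other hand, the semidefinite form $\int_X\phi_1\wedge\overline{\phi_2}\wedge f^*c_1(H)$ has kernel exactly $\Lambda$. Therefore
\[\Lambda^\perp=H^{n-1,0}\wedge f^*c_1(H).\]
Classes of this form vanish over affine open sets of $Y$. So $o$ lies in the subspace $H^1(Y,f_*\omega_X)$ of $H^1(X,\omega_X)$.

For small rational $\epsilon>0$, the multiplier ideal $\J=\J((1-\epsilon)N+\epsilon E)$ contains $\OO_X(-N)$. So $\omega_X\to\omega_X(N)$ factors through $\omega_X(N)\otimes\J$. Since $N-(1-\epsilon)N-\epsilon E\sim_{\mathbb Q}\epsilon f^*H$, Koll\'ar's vanishing theorem (\cite{kollar}, \cite{ev}) gives
\[H^1\bigl(Y,f_*(\omega_X(N)\otimes\J)\bigr)=0.\]
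Hence $o$ maps to zero in $H^1(X,\omega_X(N))$. In other words, $\kappa$ is the residue along $T$ of a form $\rho\in H^0(\omega_X(N+T))$.

Now $\rho\sigma$ is a regular bicanonical form, so it is $\tau$-invariant. Hence $\tau^*\rho=(-1)^n\rho$, and $\tau^*\kappa=(-1)^n\kappa$. But $\tau^*\kappa=(-1)^{n-1}\kappa$ by construction. So $\kappa=0$ for general $T$, which means that $\phi'\wedge\gamma^*\Omega^1=0$.

Finally, contraction with a volume form identifies $T_X$ with $\Omega_X^{n-1}$ at a general point. The forms $\phi$ span this space, while $\phi'$ and $\psi$ correspond to vectors in $\ker d\gamma$ and $\ker df_N$. This gives (\ref{sum}).
\end{proof}

\begin{proposition}\label{products}
Let $a:X\to B$ be birational onto its image, and let $\tau$ be a bicanonical involution such that $a+a\circ\tau$ is constant. Then $X$ is birational to a product of theta divisors.
\end{proposition}

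\begin{proof}
We argue by induction on $n$. Replacing $\hB$ by its image, we may assume that $\hB\to\Pic X$ is injective. By Lemma \ref{star}, Proposition \ref{local} applies, and we keep its notation.

\noindent\emph{(a) The case where $Z$ is finite.} Each $\eta\in Z$ has codimension $c=\dim B$. So $n=c-1$ and $h^n(K_X+\eta)=\chi$. This forces $\eta=0$ and $\chi=1$, so that $\widehat\F=L\otimes\mathcal I_0$. The inverse transform of $0\to\widehat\F\to L\to k(0)\to0$ is an exact sequence of sheaves
\[0\to\OO_B\to\mathcal H\to\F\to0,\qquad\Phi\mathcal H=L^{-1}.\]
Since $\mathcal H$ has rank one, $\chi(L)\ne0$. So $L$ is non-degenerate and $\mathcal H$ is locally free. Thus $\mathcal H$ is a line bundle with one section and no higher cohomology, that is, a principal polarization. Its theta divisor is $\mathrm{Supp}\,\F=a(X)$.

From now on $W$ is a positive-dimensional component of $Z$. Then $m=\dim Y>0$, and $n=m+c-1$.

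\noindent\emph{(b) The images of the general fibres of $f$ are translates of each other.} Choose one-forms $dz_1,\dots,dz_m$ on $\bar B$ whose product $dz$ is non-zero on $X$. Apply Lemma \ref{split} to $\Sigma=\Xi\wedge dz$. The map $\gamma:X\to\mathbb P^{c-1}$ restricts to the Gauss map on a general fibre of $f$. So at a general point
\[T_X=\ker d\gamma\oplus\ker df.\]
The fixed part $N$ contains the divisor of $dz$, seen as a section of $\cL$. By Proposition \ref{local}(b) and Lemma \ref{iitaka}, $\ker df_N\subset\ker df$. By (\ref{sum}) equality holds, so $f_N$ and $f$ have the same general fibres.

Let $v_1,\dots,v_m$ be the rational vector fields in $\ker d\gamma$ dual to $dz_1,\dots,dz_m$. For $\xi\in\Xi$ consider
\[\phi=\xi\wedge dz_1\wedge\dots\wedge\widehat{dz_i}\wedge\dots\wedge dz_m.\]
The form $\phi'$ of Lemma \ref{split} satisfies $\phi'\wedge\gamma^*\Omega^1=0$, and $\phi'\wedge dz_j=\phi\wedge dz_j$ for all $j$. Up to sign, it is therefore the contraction of $\xi\wedge dz$ with $v_i$. Since $\phi'$ is holomorphic, so is
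\[\omega\wedge\phi'=\pm\,\omega(v_i)\,\xi\wedge dz\]
for every $\omega\in H^0(\Omega^1_X)$. As this holds for all $\xi$, the function $\omega(v_i)$ belongs to $H^0(\OO_X(N))$. So it is constant on the general fibres of $f$.

Near a general point, take local coordinates $(w,z)$ given by $(\gamma,f)$. We have shown that $\partial a/\partial z_i$ is independent of $w$. Thus $a(w,z)=a_1(w)+a_2(z)$, which proves (b).

\noindent\emph{(c) The fibration $f$ is birationally a product.} Let $F\subset B$ be the image of one general fibre and $\Delta$ its stabilizer, a finite group. By (b) there is a morphism $Y\to B/\Delta$ recording the translation. It is birational onto its image because $a$ is. Let $S\to Y$ be the induced \'etale $\Delta$-cover and $\widetilde F$ an equivariant desingularization of $F$. Then $X$ is birational to $(\widetilde F\times S)/\Delta$.

On this model, for $\eta\in W$, the sheaf $R^if_*(\omega_X\otimes P_\eta)$ is $\omega_Y$ tensored with a flat bundle of rank $h^i(K_{\widetilde F})$. By Remark \ref{conseq}(b) and Proposition \ref{local}(c),
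\[p_g(\widetilde F)\,\chi(\omega_Y)=c\chi,\qquad\chi(\omega_Y)=\chi.\]
So $H^0(K_{\widetilde F})=\Xi$, and $\Delta$ acts trivially on this space. But $F/\Delta$ is a subvariety of general type of $B/\Delta$. By Remark \ref{conseq}(a), every twist of its canonical sheaf by $\Pic(B/\Delta)$ has a section. So every character of $\Delta$ occurs in $H^0(K_{\widetilde F})$, and $\Delta=0$.

Thus $X$ is birational to $\widetilde F\times Y$, and $a=a_F+a_Y$, with both summands birational onto their images. The involution $\tau$ permutes the fibres of $f$, and $F$ has trivial stabilizer. Hence $\tau=\tau_F\times\tau_Y$, with $a_F+a_F\circ\tau_F$ and $a_Y+a_Y\circ\tau_Y$ constant. By the K\"unneth formula, $\tau_F$ and $\tau_Y$ are bicanonical involutions. The inductive hypothesis applies to both factors.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{B}]
The Albanese map $a:X\to B$ is birational onto its image $V$. Suppose that $\varphi_X$ is not birational. Let $\tau$ and $B=B''\times B'$ be as in Proposition \ref{involution}, and let $V'$ be the image of $V$ in $B'$. Let $G\subset B''$ be a component of a general fibre of $V\to V'$. By Lemma \ref{transfer} and Proposition \ref{products}, $G$ is $\tau$-invariant and birational to a product of theta divisors $\Theta_i\subset J_i$.

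Up to translation, the map $\prod\Theta_i\to B''$ is induced by homomorphisms $J_i\to B''$. These have finite kernel, since otherwise the ample divisor $\Theta_i$ would map onto an abelian variety. So there are only countably many possibilities for $G$ up to translation. Since $G=t-G$ and $G$ has finite stabilizer, there are only countably many possibilities for $G$ itself.

One of them therefore occurs over a dense subset of $V'$. Then $G\times V'\subset V$, and equality holds by dimension. The theorem follows by induction, as the bicanonical map of a product is the product of the bicanonical maps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
One direction is (b) and (c) of the Introduction. Conversely, assume that $\varphi_X$ is not birational and that $X$ does not present the standard case.

Let $B$ be the quotient of $\Alb X$ by the connected stabilizer of the Albanese image. Let $g:X\to B$ be the induced map and $V=g(X)$. Then $V$ is of general type (\cite{ueno}), and $\dim V>0$ because $q(X)>n$. We may assume that $g$ lifts to a desingularization $\widetilde V$. The surjection $\Alb X\to\Alb\widetilde V$ kills the connected stabilizer, so $B=\Alb\widetilde V$.

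\noindent\emph{(a) There is a bicanonical involution $\tau$ acting as $-1$ on $H^0(\Omega^1_X)$.} The components of a general fibre of $g$ are points or have birational bicanonical map. By Lemma \ref{generation}, the map $(\varphi_X,g)$ is birational onto its image.

Since $X$ has maximal Albanese dimension, wedging with $n-\dim V$ general one-forms shows that $K_{X/\widetilde V}$ is effective. So $\varphi_{\widetilde V}\circ\tilde g$ factors through $\varphi_X$.

Let $\Gamma$ be a bicanonical correspondence of $X$. By the last two paragraphs, its image is a bicanonical correspondence of $\widetilde V$. By Proposition \ref{involution} this image is the graph of an involution $\tau_V$. For general $(x,y)\in\Gamma$ we have
\[(\varphi_X(y),g(y))=(\varphi_X(x),\tau_Vg(x)).\]
Hence $\Gamma$ is the graph of a bicanonical involution $\tau$. The map $alb_X+alb_X\circ\tau$ is $\tau$-invariant, so it is constant by Lemma \ref{transfer}. This proves (a).

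Proposition \ref{products} now applies to $\widetilde V$ and $\tau_V$. Since $B=\Alb\widetilde V$, we get
\[V=\Theta_1\times\dots\times\Theta_r\ \subset\ B=J_1\times\dots\times J_r.\]
In particular $V$ has canonical Gorenstein singularities. So $R=K_X-g^*K_V$ is effective. Let $h:X\dashrightarrow X'$ be its Iitaka fibration.

\noindent\emph{(b) The map $(g,h)$ is birational onto its image.} We may assume that $\tau$ is biregular. The bundle $\omega_V$ is the restriction of the product principal polarization. For general $\alpha$, let $b_\alpha\in H^0(g^*K_V+\alpha)$ be the pullback of the corresponding translated theta function. The divisors of $b_\alpha$ and $b_{-\alpha}$ have no common component and are exchanged by $\tau$.

If $s\in H^0(2K_X-g^*K_V+\alpha)$, then $s\,b_{-\alpha}$ is bicanonical, hence $\tau$-invariant. So $s$ is divisible by $b_\alpha$, and
\[H^0(2K_X-g^*K_V+\alpha)=b_\alpha\cdot H^0(2R).\]
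Since $K_{\widetilde V/V}\ge0$, Lemma \ref{generation} shows that $H^0(2R)\to H^0(X_v,2K_{X_v})$ is surjective for general $v$. This proves (b).

\noindent\emph{(c) Conclusion.} Apply Lemma \ref{split} to the product $\Sigma$ of $g^*H^0(K_V)$ with a non-zero section of $R$. The canonical map of $V$ is generically finite, so $\ker d\gamma=\ker dg$. The fixed part $N$ contains a member of $|R|$, so $\ker df_N\subset\ker dh$. By (\ref{sum}), $\dim X'\le n-\dim V$.

Together with (b), this shows that $X$ is birational to $\Theta_1\times\dots\times\Theta_r\times X'$. Since $X$ does not present the standard case, $r=1$ and $X'$ is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\tau$ be the involution and $a$ the Albanese map. By Lemma \ref{transfer}, $a+a\circ\tau$ is constant, which is the first assertion.

Suppose that $\chi(\omega_X)\ge2$. By Lemma \ref{star}, condition $(*)$ holds with $h^0(M)\ge2$. By semicontinuity, $K_X-M+\alpha$ is effective for every $\alpha$. Choose $D\in|K_X-M|$ and apply Lemma \ref{split} to the system $D+|M|$. Its fixed part is big by Lemma \ref{iitaka}, so $\ker df_N=0$. Then (\ref{sum}) says that $\gamma$ is constant, a contradiction.
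\end{proof}

\end{document}
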